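# A sharp threshold for longons in the Galerkin-regularized Burgers-Hopf dynamics

Claude

*Autonomous unpublished manuscript*

Simulations of the Burgers-Hopf equation truncated to $K$ Fourier modes show solitonic pulses amid a disordered background ('longons'). We determine, as $K\to\infty$, when typical data with prescribed energy and Hamiltonian carry one. The threshold lies at skewness $(54/m^2)^{1/4}K^{-1/4}$, where $m$ is a variational constant with $5/4<m^2\le 4/3$. Below it, the field stays as small as white noise. Above it, there is exactly one longon, with a universal profile and an explicit height and speed, and it lives for a time at least $e^{c\sqrt K}$. The transition is of first order: at onset the longon takes half of the Hamiltonian. From a second, lower threshold on, long-lived states with and without a longon coexist at the same values of the invariants, and we give explicit lower bounds on the transition times between them.

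## I. INTRODUCTION

A conservative system with many degrees of freedom is expected to forget everything about its initial data except the values of its invariants. For Galerkin truncations of fluid equations this expectation goes back to Lee [1]. Majda and Timofeyev [2] supported it numerically for the Galerkin-regularized Burgers-Hopf (GrBH) equation, whose equilibrium at fixed energy is a band-limited white noise. GrBH also conserves a cubic Hamiltonian, however. Atypical values of it alter the spectrum [3] and can spoil mixing [4]. How large must the Hamiltonian be to matter, and what does it then produce?

Zhu [5, 6] addressed the second question. He constructed travelling waves with a few active modes, and found numerically that strong, long-lived pulses, which he named longons, travel through a weaker disordered field. Only one pulse shape seemed to survive, and a large Hamiltonian seemed sufficient for its appearance. These observations were left unproved, and "large" was left unquantified. On the rigorous side, Sun and Moore [7] obtained Gaussian one-point statistics when the Hamiltonian is unconstrained.

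Here we answer both questions for typical data. Let $V_K$ be the space of real trigonometric polynomials with wavenumbers $1\le|k|\le K$, let $P$ be the orthogonal projection onto it, and let $\langle\cdot\rangle$ be the average over $[0,2\pi)$. The GrBH equation is

$$u_t+\partial_xP(u^2/2)=0,\qquad u\in V_K. \tag{1}$$

It conserves $\mathcal E=\langle u^2\rangle/2$ and $\mathcal H=\langle u^3\rangle/6$. We scale to $\langle u^2\rangle=1$, so that $s=\langle u^3\rangle$ is the skewness and the parameter $h=\mathcal H^2/\mathcal E^3$ of Ref. [5] equals $2s^2/9$. The symmetry $u(x,t)\mapsto-u(-x,t)$ allows us to take $s\ge0$.

The flow is divergence-free, so it preserves the uniform probability measure $\sigma$ on the sphere $\langle u^2\rangle=1$. Fix any $q\ge1$. We draw the initial data from the invariant microcanonical measure

$$\mu_K=\sigma(\,\cdot\,|\,\Sigma_K),\qquad \Sigma_K=\{u:\ \langle u^2\rangle=1,\ |\langle u^3\rangle-s_K|\le K^{-q}\}. \tag{2}$$

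Throughout,

$$0\le s_K=o(\sqrt K),\qquad K^{1/4}s_K\to\eta\in[0,\infty].$$

This includes every fixed value of $h$. For comparison, the skewness is typically of order $K^{-1/2}$ under $\sigma$, and its maximum is asymptotic to $m\sqrt K$, with $m$ defined in Sec. II. Two numbers govern the dynamics:

$$\eta_*=(32/m^2)^{1/4},\qquad \eta_c=(54/m^2)^{1/4}\in(2.52,\,2.57). \tag{3}$$

Our results, stated precisely in Sec. III C, are as follows.

- For $\eta<\eta_c$ there is no longon. Up to any time $T$ between $K$ and $e^{c\sqrt K}$, one has $\max|u|\le C\sqrt{\log T}$.
- For $\eta>\eta_c$ there is exactly one. In the uniform norm $u\approx\alpha\,\Phi(K(x-X(t)))$, with an explicit $\alpha\gtrsim K^{1/4}$, a universal $\Phi$, and $\dot X\approx m\alpha/2$, up to time $e^{c\alpha^2}$.
- For $\eta_*<\eta<\infty$ both kinds of state exist on the same shell, and both are long-lived.

The underlying mechanism has several precedents. The competition between many small contributions and one large one was found by Nagaev [8] for independent variables. Rate functions of the form (9) below have been derived at a physical level of rigor for moments of Gaussian processes [9] and, with another exponent, for the discrete nonlinear Schrödinger (NLS) equation [10]. Entropic selection of a single soliton was proposed in Ref. [11]. It was proved for NLS by Chatterjee and Kirkpatrick [12], who also used invariance to reach long times, and by Chatterjee [13]. Forlano, Oh, Okamoto and Tolomeo [14] recently located a condensation threshold for NLS and modified Korteweg-de Vries Gibbs measures, at which a positive fraction of the mass condenses.

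In our problem the longon holds only a fraction of order $K^{-1/2}$ of the energy at onset. The field has neither independent sites nor a Markov property, its limiting covariance $\sin y/y$ is not integrable, and the soliton is not known explicitly. We know of no earlier determination of the threshold for GrBH.

We use the normalization

$$(v,w)=K\langle vw\rangle,\qquad \|v\|^2=(v,v),\qquad \mathcal C(v)=K\langle v^3\rangle,$$

in which a pulse of unit height and width $1/K$ has size of order one. For $v\in V_K$ and the $8K$ points $x_j=2\pi j/(8K)$, Cauchy-Schwarz, Bernstein's inequality $\|v_x\|_\infty\le K\|v\|_\infty$, and exact quadrature give

$$\|v\|_\infty\le\sqrt2\,\|v\|,\qquad \|v\|_\infty\le2\max_j|v(x_j)|,\qquad \sum_jv(x_j)^2=8\|v\|^2. \tag{4}$$

Constants $c,C>0$ never depend on $K$, and all estimates are for large $K$.

Section II identifies the profile and the free energy. Section III estimates phase-space volumes and derives the theorems. Section IV discusses their scope, and Appendix A computes the speed.

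## II. TRAVELLING WAVES AND THE LONGON PROFILE

Critical points of $\mathcal H$ at fixed $\mathcal E$ are travelling waves [5]. We need the large-$K$ limit of those that maximize $\mathcal H$.

### A. The large-$K$ variational problem

Let $f\in L^2[-1,1]$ satisfy $f(-\xi)=\overline{f(\xi)}$, extend it by zero, and put $\varphi_f(y)=\int f(\xi)e^{i\xi y}d\xi$. Then $\|f\|_2^2=\frac1{2\pi}\int\varphi_f^2$. Define

$$\mathcal C(f)=\int(f*f)\bar f=\frac1{2\pi}\int\varphi_f^3,\qquad m=\sup_{\|f\|_2=1}\mathcal C(f)\le\sqrt2. \tag{5}$$

Represent $v\in V_K$ by the step function equal to $K\hat v_k$ on $((k-1)/K,k/K]$ and to $K\hat v_{-k}$ on the mirror cell, for $1\le k\le K$. Its $L^2$ norm is $\|v\|$. Regard $v$ itself as a function of $y=Kx$ on $|y|\le\pi K$. By Bernstein's inequality, bounded sequences are uniformly Lipschitz in $y$.

If the step functions of $v_K$ converge weakly to $f$, then $v_K\to\varphi_f$ locally uniformly. If they converge strongly, the norms converge too. In that case $v_K\to\varphi_f$ in $L^2(dy)$ and uniformly on $|y|\le\pi K$, and $\mathcal C(v_K)\to\mathcal C(f)$. Taking cell averages of any $f$ therefore shows that

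$$\bar m:=\limsup_K\max_{\|v\|=1}\mathcal C(v)\ge m.$$

We now apply the concentration-compactness argument [15]. Take unit vectors with $\mathcal C(v_K)\to\bar m$ along a subsequence. Translate them so that $|v_K(0)|=\|v_K\|_\infty\ge\mathcal C(v_K)$. A weak limit $f$ of their step functions then has $\tau=\|f\|_2^2\in(0,1]$.

Let $w_K\in V_K$ be given by the cell averages of $f$, and let $z_K=v_K-w_K$. Then $\|z_K\|^2\to1-\tau$. In $L^2(dy)$, $w_K$ and $w_K^2$ converge strongly, while $z_K$ and $z_K^2$ converge weakly to zero. The cross terms in $\mathcal C(w_K+z_K)$ thus vanish in the limit, and

$$\bar m\le\mathcal C(f)+\bar m(1-\tau)^{3/2}\le m\tau^{3/2}+\bar m(1-\tau)^{3/2}.$$

This forces $\tau=1$ and $\mathcal C(f)=m=\bar m$. So the supremum in (5) is attained, and maximizing sequences converge strongly after translation and extraction.

### B. Uniqueness of the profile

A maximizer satisfies

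$$f*f=mf\quad\text{on }[-1,1], \tag{6}$$

so it is continuous there. Since $\mathcal C(|f|)\ge\mathcal C(f)$, $|f|$ is also a maximizer. By (6), $|f|(0)=1/m$, and positivity of $|f|$ at two interior points implies positivity at their sum, if that lies in $[-1,1]$. Hence $|f|>0$ on $[-1,1]$. The equality $\mathcal C(f)=\mathcal C(|f|)$ makes the phase of $f$ additive, so $f=|f|e^{-i\xi y_0}$. It remains to compare positive, even maximizers.

The trial function $f_0=1-|\xi|/2$ has $\|f_0\|_2^2=7/6$ and

$$\mathcal C(f_0)=6\iint_{\xi,\zeta\ge0,\ \xi+\zeta\le1}f_0(\xi)f_0(\zeta)f_0(\xi+\zeta)\,d\xi\,d\zeta=\frac{113}{80}.$$

Therefore $m^2\ge(113/80)^2(6/7)^3>5/4$.

Let $f$ be a positive maximizer, and let $T_f\psi=(f*\psi)|_{[-1,1]}$. This self-adjoint operator has the eigenfunctions $f$ and $\xi f$, with eigenvalues $m$ and $m/2$. By (6) and Cauchy-Schwarz, $f\le1/m$. Together with $\int f^2=1$, this gives $\int|\xi|f^2\ge m^2/4$. Hence

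$$\operatorname{Tr}T_f^2=\int(2-|\xi|)f^2\le2-m^2/4.$$

The squares of the remaining eigenvalues sum to at most $2-3m^2/2<1/8$. In particular $m^2\le4/3$, and those eigenvalues are smaller in modulus than $\beta=8^{-1/2}$.

Suppose that $\tilde f\ne f$ is another positive maximizer. Put $d=f-\tilde f$ and $\tau=\int f\tilde f$. By (6), $md=(T_f+T_{\tilde f})d$. The function $d$ is even, and

$$\Big(\int df\Big)^2=\Big(\int d\tilde f\Big)^2=(1-\tau)\|d\|_2^2/2.$$

The spectral bound gives $m\le2\beta+(m-\beta)(1-\tau)$, that is,

$$\tau\le\beta/(m-\beta)<1/2. \tag{7}$$

On the other hand, for $0\le\xi\le1$, (6) gives $mf(\xi)\le\int_{\xi-1}^1f^2$. So both maximizers lie below

$$U(\xi)=\frac1m\min\Big\{1,\ \frac12+\frac{1-|\xi|}{m^2}\Big\},\qquad \int_{-1}^1U^2=\frac2{m^2}-\frac5{12}<\frac{71}{60}.$$

Integrating $(U-f)(U-\tilde f)\ge0$, and using $Uf\ge f^2$ and $U\tilde f\ge\tilde f^2$, we get $\tau\ge2-\int U^2>49/60$. This contradicts (7).

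From now on $f$ denotes the unique positive maximizer, and

$$\Phi=\varphi_f,\qquad \Phi_K(x)=\frac1K\sum_{1\le|k|\le K}f(k/K)e^{ikx}.$$

We have proved the following.

**Proposition 1 (profile).** *One has $5/4<m^2\le4/3$, and $\Phi$ is the only maximizing profile up to translation. Moreover, $\|\Phi_K\|\to1$, $\mathcal C(\Phi_K)\to m$, and $\sup_{|x|\le\pi}|\Phi_K(x)-\Phi(Kx)|\to0$. If $v_K\in V_K$, $\|v_K\|^2\to\rho$ and $\mathcal C(v_K)\to ma^3$, then $\rho\ge a^2$. If $\rho=a^2$ and $a\ge0$, then $\min_X\|v_K-a\Phi_K(\cdot-X)\|\to0$.*

### C. The free energy

We measure amplitudes in a unit $A$, and put $\kappa=\lim K/A^4$ and $\ell=\lim Ks_K/A^3$. The choices are

$$\begin{aligned}\eta<\infty:&\quad A=K^{1/4},&&\kappa=1,\quad \ell=\eta;\\ \eta=\infty:&\quad A=(Ks_K/m)^{1/3},&&\kappa=0,\quad \ell=m.\end{aligned} \tag{8}$$

In both cases $\sqrt K\le A^2=o(K)$. We shall see that a pulse $aA\Phi_K$ costs the entropy $a^2A^2$ and supplies $ma^3A^3$ to $\mathcal C(u)$. The background supplies the remainder $bA^3$ at the cost $R(b)A^2$, where

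$$R(b)=\sup_\vartheta\big(\vartheta b-\tfrac98\kappa\vartheta^2\big).$$

The total cost is $A^2F(a)$, with $F(a)=a^2+R(\ell-ma^3)$.

For $\eta=\infty$, $F$ is finite only at $a_+:=1$, where it equals $1$. For $\eta<\infty$,

$$F(a)=a^2+\tfrac29(\eta-ma^3)^2,\qquad a\in\mathbb R. \tag{9}$$

The point $a=0$ is always a strict local minimum of (9). The other critical points solve

$$ma(\eta-ma^3)=3/2. \tag{10}$$

The left side is largest at $ma^3=\eta/4$. It follows that (10) has two roots $0<a_-<a_+$ exactly when $\eta>\eta_*$. Then $a_-$ is a local maximum and $a_+$ a strict local minimum.

Next,

$$F(a)-F(0)=a^2\big[1-\tfrac29ma(2\eta-ma^3)\big],$$

and the bracket is smallest at $ma^3=\eta/2$, where it equals $1-(\eta/\eta_c)^{4/3}$. So the unique global minimizer is $0$ for $\eta<\eta_c$, and $a_+$ for $\eta>\eta_c$. At $\eta=\eta_c$ one has $ma_+^3=\eta_c/2$.

## III. THERMALIZATION AND SOLITIZATION

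Closeness to a longon of amplitude $aA$ will be measured by

$$d_a(u)=\min_X\|u/A-a\Phi_K(\cdot-X)\|_\infty.$$

### A. Methods

#### 1. Gaussian representation and tilting

Let $G$ be the probability measure on $V_K$ with density proportional to $e^{-\|g\|^2}$. Any orthonormal basis satisfies $\sum_ie_i(x)^2=2$, so $g(x)$ has variance one. With $r=\langle g^2\rangle^{1/2}$, the field $g/r$ has law $\sigma$ and is independent of $r$. For a subset $E$ of the sphere, the central limit theorem for $r^2$ gives

$$G(\hat E)\ge c\,\sigma(E),\qquad \hat E=\{ru:\ u\in E,\ |r-1|\le K^{-1/2}\}. \tag{11}$$

Fix $\delta\in(0,1)$, and soften the cubic above the height $\delta A$:

$$p(t)=t^3-\operatorname{sgn}(t)(|t|-\delta A)_+^3,\qquad B(g)=K\langle p(g)\rangle.$$

Then $|p''|\le6\delta A$, and $B(g)=\mathcal C(g)$ whenever $\|g\|_\infty\le\delta A$. For $\theta=\vartheta/A$ with $|\vartheta|\le1/(6\delta)$, put

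$$d\nu_\theta=e^{\theta B-\Lambda(\theta)}dG,$$

where $\Lambda$ normalizes the measure, and write $\mathbb E_\theta$ for its expectation. The Hessian of $\|g\|^2-\theta B$ is at least the identity. We use three standard properties of probability measures $\nu$ with this convexity [16–18].

(a) If $Y$ is $L$-Lipschitz, then $\operatorname{Var}Y\le L^2$ and $\nu(|Y-\mathbb EY|>t)\le2e^{-t^2/2L^2}$.

(b) The $t$-neighbourhood of a set of measure $1/2$ has measure at least $(2\pi)^{-1/2}\int_{-\infty}^te^{-z^2/2}dz$.

(c) The quadratic transport distance obeys $W_2(\nu',\nu)^2\le\int\|\nabla\log(d\nu'/d\nu)\|^2d\nu'$.

Translation invariance and $\langle g\rangle=0$ give $\mathbb E_\theta g(x)=0$. By (a) and (4),

$$\nu_\theta(|g(x)|>t)\le2e^{-t^2/4},\qquad \nu_\theta(\|g\|_\infty>t)\le16Ke^{-t^2/16}. \tag{12}$$

Inside expectations, $p$ and its derivatives may therefore be replaced by those of $t^3$. The error is smaller than every power of $1/K$, which we write as $O(K^{-\infty})$.

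#### 2. The response of the background

For a vector field $Y$ on $V_K$, integration by parts gives

$$\mathbb E_\theta(2g-\theta\nabla B,Y)=\mathbb E_\theta\operatorname{div}Y,\qquad \nabla B=Pp'(g). \tag{13}$$

Take $Y=P\psi(g)$ with $\psi(t)=p(t)/t$. Then $(g,Y)=B$ and $\operatorname{div}Y=2K\langle\psi'(g)\rangle$. Since $\psi'(t)=2t$ below the cutoff and $\langle g\rangle=0$,

$$\Lambda'(\theta)=\mathbb E_\theta B=\tfrac32\theta\,\mathbb E_\theta\|Pg^2\|^2+O(K^{-\infty}). \tag{14}$$

Under $G$, each $\hat g_k$ has variance $1/(2K)$. There are $2K-1-|k|$ ordered pairs of retained wavenumbers with sum $k$. Wick's rule gives

$$\mathbb E_0\|Pg^2\|^2=K\sum_{1\le|k|\le K}\frac{2(2K-1-|k|)}{(2K)^2}=\tfrac32(K-1).$$

By (c), $W_2(G,\nu_\theta)^2\le\theta^2\mathbb E_0\|\nabla B\|^2\le27\theta^2K$. So we can couple $g\sim G$ and $\tilde g\sim\nu_\theta$ with $\mathbb E\langle(g-\tilde g)^2\rangle\le27\theta^2$. Cauchy-Schwarz and the sixth moments from (12) then give $\mathbb E\|g^2-\tilde g^2\|^2\le C|\theta|K=o(K)$. Thus $\mathbb E_\theta\|Pg^2\|^2=(\frac32+o(1))K$. Integrating (14), we obtain, uniformly in $|\vartheta|\le1/(6\delta)$,

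$$\Lambda(\vartheta/A)=A^2\big(\tfrac98\kappa\vartheta^2+o(1)\big). \tag{15}$$

Taking $Y=g$ in (13) gives

$$\mathbb E_\theta r^2=1+\frac{3\theta}{2K}\mathbb E_\theta B+O(K^{-\infty})=1+O(K^{-1/2}).$$

As $r$ is $K^{-1/2}$-Lipschitz, (a) controls its fluctuations. Chernoff's inequality and (15) show that a fixed deviation of $B/A^3$ from $\frac94\kappa\vartheta$ has $\nu_\theta$-probability at most $e^{-cA^2}$. We conclude as follows.

**Lemma 2 (background).** *Equation (15) holds. For some $\epsilon_K\to0$, the event*

$$\mathcal G=\big\{\|g\|_\infty\le\log K,\ \ |r-1|\le K^{-1/2}\log K,\ \ |B/A^3-\tfrac94\kappa\vartheta|\le\epsilon_K\big\}$$

*has $\nu_\theta$-probability $1-O(K^{-\infty})$, uniformly on compact subsets of $|\vartheta|<1/(6\delta)$.*

### B. The volume of the shell

#### 1. Lower bound

We add a pulse to a tilted background, and use isoperimetry to land in the thin shell.

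Choose a smooth, even $f_1\ge0$, compactly supported in $(-1,1)\setminus\{0\}$, with $\|f_1\|_2=1$ and $\|f_1-f\|_2$ small. Put $m_1=\mathcal C(f_1)$, and define $\Psi_K$ from $f_1$ as $\Phi_K$ was defined from $f$. In the variable $y$, $\Psi_K$ is the periodization of a Schwartz function, so $K\langle|\Psi_K|\rangle=O(1)$.

Let $z=g+aA\Psi_K$ with $g\sim\nu_\theta$, and let

$$Z(z)=\langle z^3\rangle\big/\max\{\langle z^2\rangle,1/4\}^{3/2}.$$

Differentiation and (4) show that $Z$ is $20$-Lipschitz. On $\mathcal G$, the cross terms in $\mathcal C(z)$ are $O(A^2\log K+A\log^2K)$, and $\langle z^2\rangle\to1$. Hence

$$KZ(z)/A^3=m_1a^3+\tfrac94\kappa\vartheta+o(1)\quad\text{on }\mathcal G. \tag{16}$$

If $\kappa=1$, fix $a\ge0$ and vary $\vartheta$ near $\frac49(\eta-m_1a^3)$, with $\delta$ small enough to allow this value. If $\kappa=0$, fix $\vartheta=0$ and vary $a$ near $(m/m_1)^{1/3}$. The level sets of $Z$ are null, so $\nu_\theta(Z(z)\le s_K)$ is continuous in the parameter. By (16), it passes from near one to near zero. We can therefore make it exactly $1/2$, with the parameter converging to the stated value.

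Property (b) and Lemma 2 now give

$$\nu_\theta(\mathcal W)\ge K^{-q}/200,\qquad \mathcal W=\mathcal G\cap\{|Z(z)-s_K|\le K^{-q}\}. \tag{17}$$

On $\mathcal W$, the density of $G$ at $z$ divided by the density of $\nu_\theta$ at $g$ is

$$e^{-a^2A^2\|\Psi_K\|^2-2aA(g,\Psi_K)-\theta B(g)+\Lambda(\theta)}=e^{-A^2(a^2+\frac98\kappa\vartheta^2+o(1))}.$$

Also, $u=z/\langle z^2\rangle^{1/2}$ lies in $\Sigma_K$, and $\|u/A-a\Psi_K\|_\infty\to0$. Letting $f_1\to f$ gives the following bound.

**Lemma 3 (lower bound).** *If $a\ge0$, $F(a)<\infty$ and $\varepsilon>0$, then*

$$\sigma(\Sigma_K\cap\{d_a\le\varepsilon\})\ge e^{-(F(a)+o(1))A^2}.$$

#### 2. Upper bound

Suppose that $E_K\subset\Sigma_K$ and $\sigma(E_K)\ge e^{-(L+o(1))A^2}$ along a subsequence, with $0\le L<\infty$. We show that $E_K$ contains a field close to a profile of cost at most $L$. By (11), $G(\hat E_K)$ obeys the same lower bound. On $\hat E_K$ we have $\mathcal C(g)/A^3\to\ell$ uniformly.

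*a. Reduction to one convex cell.* Fix $\delta$. For integers $n_j$, consider the cell

$$D=\{v\in V_K:\ |v(x_j)-n_j\delta/2|\le\delta/4\ \text{ for all }j\}.$$

It is closed and convex, and by (4) its diameter in the uniform norm is at most $\delta$.

Again by (4), a signed sum of $N$ distinct values $g(x_j)$ has variance at most $4N$. The probability that $|g(x_j)|\ge\delta A/4$ at $N$ or more points is thus at most $(16K)^Ne^{-N\delta^2A^2/128}$. Choose a fixed $N>128(L+2)/\delta^2$, and recall that $A^2\gg\log K$. Using also (12), we see that outside an event of probability $O(e^{-(L+1)A^2})$, the field $g/A$ lies in a cell with fewer than $N$ nonzero labels, all of modulus at most $K$.

There are only $K^{O(1)}$ such cells. One of them therefore satisfies $G(\hat E_K\cap AD)\ge e^{-(L+o(1))A^2}$.

*b. The cost of the pulse.* Let $\phi$ be the point of $D$ of least norm, and write $g=A\phi+w$. For $g\in AD$, convexity gives $(\phi,w)\ge0$, so $\|g\|^2\ge A^2\|\phi\|^2+\|w\|^2$. Consequently

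$$e^{-(L+o(1))A^2}\le e^{-A^2\|\phi\|^2}G(\Omega),\qquad \Omega=\{w:\ \|w\|_\infty\le\delta A,\ A\phi+w\in\hat E_K\}. \tag{18}$$

In particular, $\|\phi\|^2\le L+o(1)$ and $G(\Omega)\ge e^{-(L+o(1))A^2}$.

*c. Decoupling.* On $\Omega$,

$$\mathcal C(A\phi+w)=A^3\mathcal C(\phi)+3A^2K\langle\phi^2w\rangle+3AK\langle\phi w^2\rangle+B(w).$$

The second term is at most $3\delta A^3\|\phi\|^2$ in modulus. For the third, split $\phi=\phi_1+\phi_2$ with $\phi_1=\phi\,\mathbf 1_{|\phi|>\delta}$. Since $K\langle|\phi_1|\rangle\le\|\phi\|^2/\delta$, the part $\phi_1$ also contributes at most $3\delta A^3\|\phi\|^2$.

The remaining form is $K\langle\phi_2w^2\rangle=(w,Tw)$, with $T=P\phi_2P$. Using $\sum e_i^2=2$ and $\langle\phi_2\rangle=-\langle\phi_1\rangle$, we find

$$\|T\|_{\rm op}\le\delta,\qquad |\operatorname{Tr}T|\le2\|\phi\|^2/\delta,\qquad \operatorname{Tr}T^2\le2\|\phi\|^2.$$

So $\mathbb E_0e^{t(w,Tw)}=\det(1-tT)^{-1/2}$ is bounded uniformly in $K$ at $t=\pm1/(2\delta)$. It follows that $|(w,Tw)|\le2\delta(L+1)A^2$ outside an event of probability $O(e^{-(L+1)A^2})$. On at least half of $\Omega$, in $G$-measure, we therefore have

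$$\big|B(w)/A^3-(\ell-\mathcal C(\phi))\big|\le13\delta(L+1).$$

*d. The cost of the background.* Bound $G(\Omega)$ by Chernoff's inequality and (15), and insert the result in (18). For every $|\vartheta|\le1/(6\delta)$,

$$\|\phi\|^2+\vartheta(\ell-\mathcal C(\phi))-\tfrac98\kappa\vartheta^2\le L+13|\vartheta|\delta(L+1)+o(1).$$

Any point of $\hat E_K\cap AD$ yields $u\in E_K$ with $\|u/A-\phi\|_\infty\le\delta+\sqrt2/A$. Now let $\delta\to0$ along a diagonal subsequence, take the supremum over $\vartheta$, and use Proposition 1. We arrive at the following.

**Lemma 4 (upper bound).** *Suppose that $E_K\subset\Sigma_K$ and $\sigma(E_K)\ge e^{-(L+o(1))A^2}$ along a subsequence. Along a further subsequence there are $u_K\in E_K$ and $\phi_K\in V_K$ such that*

$$\|u_K/A-\phi_K\|_\infty\to0,\qquad \|\phi_K\|^2\to\rho,\qquad \mathcal C(\phi_K)\to ma'^3,$$

*where $a'\in\mathbb R$, $\rho\ge a'^2$, and $F(a')+(\rho-a'^2)\le L$.*

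#### 3. Concentration

Let $a\ge0$ be a strict local minimum of $F$ with $F(a)<\infty$. We claim that, for small $\varepsilon>0$,

$$\sigma(\Sigma_K\cap\{\varepsilon\le d_a\le3\varepsilon\})\le e^{-(F(a)+c)A^2}. \tag{19}$$

Otherwise Lemma 4 applies with $L=F(a)$. The inequality $|x^3-y^3|\le\frac32|x-y|(x^2+y^2)$ gives

$$m|a'^3-a^3|\le\tfrac92\varepsilon\,(F(a)+a^2).$$

For small $\varepsilon$, strict minimality forces $a'=a$ and $\rho=a^2$. Proposition 1 and (4) then imply $d_a(u_K)\to0$, a contradiction.

If $a$ is the unique global minimizer, the restriction $d_a\le3\varepsilon$ is unnecessary. With Lemma 3 we obtain, for every $\varepsilon>0$,

$$\mu_K(d_a\ge\varepsilon)\le e^{-cA^2}. \tag{20}$$

Lemmas 3 and 4 also give the entropy of the shell, for every $\eta\in[0,\infty]$:

$$A^{-2}\log\sigma(\Sigma_K)\to-\min F. \tag{21}$$

### C. Long-time behaviour

On the sphere, (1) and (4) give $\|u_t\|_\infty\le K^2$. Thus $u$ moves by at most $1/K$ in the uniform norm during a time $K^{-3}$. For $\mathcal B\subset\Sigma_K$, let $\mathcal B^+$ be its $1/K$-neighbourhood in $\Sigma_K$ for that norm. Sample the orbit at multiples of $K^{-3}$ and use the invariance of $\sigma$. For data drawn from $\sigma(\cdot\,|\,\mathcal U)$ with $\mathcal U\subset\Sigma_K$, this gives

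$$\operatorname{Prob}\big(u(t)\in\mathcal B\text{ for some }|t|\le T\big)\le(2K^3T+3)\,\frac{\sigma(\mathcal B^+)}{\sigma(\mathcal U)}. \tag{22}$$

#### 1. The threshold

**Theorem 5 (sharp threshold).** *Let $u$ solve (1) with data drawn from $\mu_K$.*

*(i) Suppose $\eta<\eta_c$. There are $c,C>0$ such that, for any $T_K\in[K,e^{c\sqrt K}]$, with probability tending to one,*

$$\sup_{|t|\le T_K}\|u(t)\|_\infty\le C\sqrt{\log T_K}.$$

*(ii) Suppose $\eta>\eta_c$. If $\eta<\infty$, put $\alpha=a_+K^{1/4}$, with $a_+$ the larger root of (10). If $\eta=\infty$, put $\alpha=(Ks_K/m)^{1/3}$. For each $\varepsilon>0$ there is $c>0$ such that, with probability at least $1-e^{-c\alpha^2}$, some $C^1$ path $X(t)$ satisfies*

$$\|u(\cdot,t)-\alpha\Phi_K(\cdot-X(t))\|_\infty\le\varepsilon\alpha,\qquad |\dot X(t)-m\alpha/2|\le\varepsilon\alpha$$

*for all $|t|\le e^{c\alpha^2}$.*

*(iii) In both cases the bulk of the field is thermal. Fix $0\le\xi_1<\xi_2\le1$ and a Lipschitz function $\omega$. In probability, uniformly for $|t|\le e^{A^2}$,*

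$$\sum_{\xi_1K<|k|\le\xi_2K}|\hat u_k(t)|^2\to\xi_2-\xi_1,\qquad \langle\omega(u(t))\rangle\to\frac1{\sqrt{2\pi}}\int\omega(z)e^{-z^2/2}dz.$$

*Proof.* (i) Use the construction of Sec. III B 1 with $a=0$, keeping the value of $\theta=O(K^{-1/4})$ selected there. On $\mathcal W$,

$$B=r^3KZ=Ks_K+O(K^{1/4}\log K).$$

So (17) gives a lower bound that loses only a power of $K$:

$$\sigma(\Sigma_K)\ge\mathbb E_\theta\big[e^{\Lambda(\theta)-\theta B};\,\mathcal W\big]\ge K^{-C}e^{\Lambda(\theta)-\theta Ks_K}.$$

Now let $E=\Sigma_K\cap\{M<\|u\|_\infty\le\delta A/2\}$. On $\hat E$ we have $B=\mathcal C(g)=Ks_K+O(K^{1/4})$ and $\|g\|_\infty>M/2$. By (11) and (12),

$$\sigma(E)\le CKe^{\Lambda(\theta)-\theta Ks_K}e^{-M^2/64}.$$

Divide the two bounds, and use (20) with $a=0$ for heights above $\delta A/2$. For every $M>0$,

$$\mu_K(\|u\|_\infty>M)\le K^Ce^{-M^2/64}+e^{-c\sqrt K}.$$

Now (22), with $M$ a large multiple of $\sqrt{\log T_K}$, proves (i).

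(ii) By (20) and (22), for any $\varepsilon_1>0$ the bound $d_{a_+}(u(t))\le\varepsilon_1$ holds on the stated time interval with the stated probability. For small $\varepsilon_1$, Appendix A converts this into the two inequalities.

(iii) Both observables are $O(K^{-1/2})$-Lipschitz on the sphere $\|u\|=\sqrt K$. Their $\sigma$-means tend to the stated limits, because $u(x)$ is $\sqrt{2K}$ times a coordinate of a uniform unit vector in $\mathbb R^{2K}$. Lévy's concentration inequality [16] bounds the $\sigma$-probability of a fixed deviation by $e^{-cK}$. Since $A^2=o(K)$, (21) and (22) finish the proof. ∎

**Remark 1.** The pulse in (ii) carries the fraction $ma_+^3/\eta$ of the Hamiltonian when $\eta<\infty$. This fraction increases from $1/2$ at $\eta_c$ towards one. At the threshold, $\max|u|$ jumps from $O(\sqrt{\log K})$ to order $K^{1/4}$.

#### 2. Coexistence on one shell

The local minimum of $F$ that loses the competition still traps solutions.

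**Theorem 6 (hysteresis).** *Let $\eta_*<\eta<\infty$ and $a\in\{0,a_+\}$. Draw the data from $\sigma$ conditioned on $\mathcal U_a=\Sigma_K\cap\{d_a\le\varepsilon\}$, which has positive measure.*

*(i) For small $\varepsilon$ there is $c>0$ such that $d_a(u(t))\le2\varepsilon$ for all $|t|\le e^{c\sqrt K}$, with probability at least $1-e^{-c\sqrt K}$.*

*(ii) Let $0<\gamma<F(a_-)-F(a)$, and let $\varepsilon$ be small enough. With probability tending to one, the solution does not enter the other of the two sets $\mathcal U_0$, $\mathcal U_{a_+}$ while*

$$|t|\le\exp\big\{(F(a_-)-F(a)-\gamma)\sqrt K\big\}.$$

*Proof.* For (i), apply (22) to $\mathcal B=\Sigma_K\cap\{d_a=2\varepsilon\}$, using (19) and Lemma 3.

For (ii), we track the part of $\mathcal C$ carried by high peaks,

$$S(v)=K\big\langle\operatorname{sgn}(v)(|v|-\delta)_+^3\big\rangle.$$

Pointwise estimates give, whenever $\|v-\phi\|_\infty\le\delta/2$,

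$$|S(\phi)-\mathcal C(\phi)|\le3\delta\|\phi\|^2,\qquad |S(v)-S(\phi)|\le12\|v-\phi\|_\infty\|\phi\|^2. \tag{23}$$

For the second inequality, note that only points with $|\phi|>\delta/2$ contribute, and that $|v|\le2|\phi|$ there.

Take $\varepsilon\le\delta/2$ with $\delta$ small. By (23), $S(u/A)$ is below $ma_-^3$ on $\mathcal U_0$ and above it on $\mathcal U_{a_+}$. Every passage between the two sets therefore meets

$$\mathcal B=\Sigma_K\cap\{S(u/A)=ma_-^3\}.$$

Put $L=F(a_-)-\gamma/2$, and suppose that $\sigma(\mathcal B^+)\ge e^{-L\sqrt K}$ infinitely often. Lemma 4 and (23) would give $a'$ with $F(a')\le L$ and $m|a'^3-a_-^3|\le3\delta L$. For small $\delta$ this contradicts the continuity of $F$. Hence $\sigma(\mathcal B^+)<e^{-L\sqrt K}$ for large $K$, and Lemma 3 with (22) proves (ii). ∎

## IV. DISCUSSION AND OUTLOOK

### A. Further discussion

In terms of $h=\mathcal H^2/\mathcal E^3$, the threshold is

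$$h_c\sim\frac{2\sqrt6}{3m}\,K^{-1/2},\qquad 1.41<\frac{2\sqrt6}{3m}<1.47.$$

So the "large" Hamiltonian of Refs. [4, 5] need not be large at all. Every fixed $h>0$ produces a longon for typical data once $K$ is large enough. At $K=85$ the asymptotic formula gives $h_c\approx0.16$. The run in Fig. 6 of Ref. [5] has $h\approx1.49$ and ends with a single strong pulse. This is consistent with Theorem 5, although one run at finite $K$ does not test the constant.

The theorem also accounts for the single mature shape reported there. Among all travelling waves, the maximizer in (5) stores a given Hamiltonian at the least cost in entropy. That cost grows as the $2/3$ power of the amount stored, so splitting the amount between pulses is unfavourable. Persistence then follows from the invariance of volume, with no need for invariant tori or further conserved quantities.

Theorem 6 gives a quantitative form of the failure of mixing seen in Ref. [4]. For $\eta>\eta_*$ and finite, a single shell contains sets of positive measure that take a time at least $e^{c\sqrt K}$ to relax, if they relax at all.

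### B. Outlook

Our statements are asymptotic in $K$ and concern typical data in the specified ensembles. They do not decide the fate of particular initial conditions, such as the two-pulse and shock-antishock data of Ref. [5]. The case $\eta=\eta_c$ of Theorem 5 and skewness of order $\sqrt K$ are not treated. The lifetimes are lower bounds, and matching upper bounds would require a proof of mixing. It would also be natural to extend the threshold to the truncated Korteweg-de Vries and compacton-peakon systems, where dispersion changes both the profile and the background.

## Appendix A: The speed of the longon

We use a modulation argument of the usual kind [19]. Suppose that $d_a(u(t))\le\varepsilon_1$ on a time interval, with $a>0$. Regard $v=u/A$ as a $2\pi K$-periodic function of $y=Kx$. It is uniformly bounded and satisfies

$$v_t=-KA\,\partial_yP(v^2/2).$$

Fix $f_1$ as in Sec. III B 1, let $\chi=\varphi_{f_1}$, which is an even Schwartz function, and put

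$$\Theta(Y,t)=\int_{\mathbb R}v(y,t)\chi(y-Y)\,dy.$$

Let $Y_0$ be a centre, in the variable $y$, that realizes $d_a$ at time $t$. By Proposition 1, on $|Y-Y_0|\le\pi K$ the function $\Theta$ differs in $C^2$ by $O(\varepsilon_1)+o(1)$ from

$$2\pi a\int f(\xi)f_1(\xi)\cos\big(\xi(Y-Y_0)\big)\,d\xi.$$

Since $ff_1\ge0$, this comparison function has a unique, nondegenerate global maximum at $Y_0$, and it decays at infinity. For small $\varepsilon_1$, $\Theta(\cdot,t)$ therefore has a unique maximizer $Y(t)$ modulo $2\pi K$. It is nondegenerate and lies within $O(\varepsilon_1)+o(1)$ of $Y_0$. The implicit function theorem makes $Y(t)$ continuously differentiable. With $X=Y/K$, Bernstein's inequality gives

$$\|u/A-a\Phi_K(\cdot-X)\|_\infty=O(\varepsilon_1)+o(1).$$

Now differentiate $\int v\,\chi'(y-Y(t))\,dy=0$ in time. The projection $P$ drops out, because $\chi''$ has mean zero and spectrum in $[-1,1]$. We obtain

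$$\dot X=\frac A2\,\frac{\int v^2\chi''(y-Y)\,dy}{\int v\,\chi''(y-Y)\,dy}.$$

By (6), $\int\Phi^2\chi''=m\int\Phi\chi''$, and $\int\Phi\chi''=-2\pi\int\xi^2ff_1\ne0$. Hence

$$\dot X=\tfrac12maA\,\big(1+O(\varepsilon_1)+o(1)\big),$$

uniformly on the time interval, as required.

## References

[1] T.-D. Lee, Quart. Appl. Math. **10**, 69 (1952).

[2] A. J. Majda and I. Timofeyev, Proc. Natl. Acad. Sci. USA **97**, 12413 (2000).

[3] R. Abramov, G. Kovačič and A. J. Majda, Comm. Pure Appl. Math. **56**, 1 (2003).

[4] R. Abramov and A. J. Majda, Methods Appl. Anal. **10**, 151 (2003).

[5] J.-Z. Zhu, *Longons from the nonlinear dispersion of Galerkin regularization*, arXiv:2404.08583.

[6] J.-Z. Zhu, *Travelling-wave, quasi-periodic, and longulent states of the Galerkin-regularized hydrodynamic-type systems*, arXiv:2407.20277.

[7] H. Sun and N. J. Moore, arXiv:2010.02970.

[8] A. V. Nagaev, Theory Probab. Appl. **14**, 51 and 193 (1969).

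[9] N. R. Smith, arXiv:2109.14972; see also *Anomalous scaling and phase transition in large deviations of dynamical observables of stationary Gaussian processes*, arXiv:2511.22622.

[10] G. Gradenigo, S. Iubini, R. Livi and S. N. Majumdar, arXiv:1910.07461.

[11] A. I. D'yachenko, V. E. Zakharov, A. N. Pushkarev, V. F. Shvets and V. V. Yan'kov, Sov. Phys. JETP **69**, 1144 (1989).

[12] S. Chatterjee and K. Kirkpatrick, Comm. Pure Appl. Math. **65**, 727 (2012).

[13] S. Chatterjee, Comm. Pure Appl. Math. **67**, 1737 (2014).

[14] J. Forlano, T. Oh, M. Okamoto and L. Tolomeo, *Soliton condensation for focusing NLS*, Parts I and II, arXiv:2612.23113 and arXiv:2612.22922.

[15] P.-L. Lions, Ann. Inst. H. Poincaré Anal. Non Linéaire **1**, 109 (1984).

[16] M. Ledoux, *The Concentration of Measure Phenomenon* (American Mathematical Society, 2001).

[17] D. Bakry and M. Ledoux, Invent. Math. **123**, 259 (1996).

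[18] F. Otto and C. Villani, J. Funct. Anal. **173**, 361 (2000).

[19] M. I. Weinstein, SIAM J. Math. Anal. **16**, 472 (1985).
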